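# Optimal Light Spanning Tree Covers in Doubling Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A $(1+\varepsilon)$-tree cover of a weighted graph is a family of trees in which every distance is preserved up to a factor $1+\varepsilon$ by some tree. Chang, Conroy, Le, Solomon and Than [STOC'25] proved that graphs of doubling dimension $d$ have such a cover by $\varepsilon^{-\tilde O(d)}$ spanning trees, each of lightness $\varepsilon^{-O(d)}$.

We determine the optimal trade-off between these two parameters. For fixed $d>1$ and $\eta>0$, and every $L\ge 2+\eta$, there is a cover by
$$O\big(\varepsilon^{-d}\log(1/\varepsilon)+\varepsilon^{-d-1}/L\big)$$
spanning trees, each of weight at most $L$ times that of a minimum spanning tree. Both terms are necessary, including the logarithm, and the constant $2$ cannot be lowered. For point sets in a metric of doubling dimension $d>2$, the trees can also have maximum degree independent of $\varepsilon$.

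## 1 Introduction

**Spanners.** A *$t$-spanner* of a weighted graph is a spanning subgraph that stretches no distance by more than a factor $t$. The *lightness* of a subgraph is its weight divided by the weight of a minimum spanning tree (MST). A metric has *doubling dimension* $d$ if $2^d$ is the least integer such that every ball is covered by $2^d$ balls of half the radius.

Such metrics have $(1+\varepsilon)$-spanners of constant lightness [Got15, BLW19]. The best upper bound is $\varepsilon^{-d-1}$ up to logarithmic factors [LS23]. La et al. [LLS+25] proved a lower bound of $\Omega(\varepsilon^{-d-1})$ for $d\ge2$.

**Tree covers.** A *$(1+\varepsilon)$-tree cover* is a family of trees on the given vertex set. No tree shortens any distance, and each pair has stretch at most $1+\varepsilon$ in some tree. The cover is *spanning* if all its trees are subgraphs of the input graph.

Covers of constant size exist in Euclidean spaces [ADM+95, CCL+24] and in doubling metrics [BFN22, LLS+25]. The first covers of constant size that are spanning, or whose trees have constant lightness, are due to Chang et al. [CCL+25].

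| | Spanning | Number of trees | Lightness of a tree | Degree (point sets) |
|---|---|---|---|---|
| [BFN22] | no | $O(\varepsilon^{-d}\log\frac1\varepsilon)$ | – | – |
| [LLS+25] | no | $\varepsilon^{-d}\operatorname{polylog}\frac1\varepsilon$ | – | $O(1)$ |
| [CCL+25] | yes | $\varepsilon^{-\tilde O(d)}$ | $\varepsilon^{-O(d)}$ | $\varepsilon^{-O(d)}$ |
| This paper | yes | $\Theta(\varepsilon^{-d}\log\frac1\varepsilon+\varepsilon^{-d-1}/L)$ | any $L\ge2+\eta$ | $O_{d,\eta}(1)$ if $d>2$ |

In [CCL+25], the only bound on the weight of a tree is the weight of a whole spanner containing it. This suggests the following question.

**Question 1.1.** How light can the individual trees be, and how many spanning trees are needed for a given lightness?

### 1.1 Main contribution

We answer Question 1.1 up to constant factors. Throughout, $\varepsilon\in(0,1/2]$ and $\eta\in(0,1)$.

**Theorem 1.2.** Let $G$ have doubling dimension $d>1$, and let $L\ge2+\eta$. Then $G$ has a spanning $(1+\varepsilon)$-tree cover with
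$$O_{d,\eta}\big(\varepsilon^{-d}\log(1/\varepsilon)+\varepsilon^{-d-1}/L\big)$$
trees, each of lightness at most $L$.

Taking $L=3$, the union of the trees is a $(1+\varepsilon)$-spanner of lightness $O_d(\varepsilon^{-d-1})$. This removes the logarithmic factor from the spanner bound. Taking $L\approx1/(\varepsilon\log(1/\varepsilon))$ makes the number of trees and their total weight optimal simultaneously.

**Spanning tree cover.** When weight is not a concern, the dependence on $d$ is singly exponential.

**Theorem 1.3.** Every graph of doubling dimension $d\ge1$ has a spanning $(1+\varepsilon)$-tree cover with $2^{O(d)}\varepsilon^{-d}\log(1/\varepsilon)$ trees.

With the reduction in [CCL+25], this gives a path-reporting distance oracle with $O_d(n\varepsilon^{-d}\log(1/\varepsilon))$ space for $n$-vertex graphs.

**Bounded degree.** A graph may force large degrees on its spanning trees, but a point set does not.

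**Theorem 1.4.** For a finite metric of doubling dimension $d>1$, the bounds of Theorem 1.2 hold with trees of maximum degree $(\varepsilon\eta)^{-O(d)}$. If $d>2$, they hold with maximum degree $O_{d,\eta}(1)$.

**Lower bounds.** The following bounds apply to metrics, and hence to spanning covers of complete graphs.

**Theorem 1.5.** Let $2^d\ge3$ be an integer and let $\varepsilon$ be a power of two.

1. In some metric of doubling dimension $d$, every $(1+\varepsilon)$-tree cover has at least $\frac14\varepsilon^{-d}\log_2(1/\varepsilon)$ trees, whose lightnesses sum to at least $\frac1{24}\varepsilon^{-d-1}$.
2. In some metric of doubling dimension at most $d$, every $(1+\varepsilon)$-tree cover contains a tree of lightness at least $2-3\varepsilon$.

The metric in item 1 and the weight bound come from [LLS+25]. That paper shows that the logarithm is needed when the trees have constant degree. We show that it is needed for all degrees.

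Our lower bounds do not cover trees with Steiner vertices and do not settle the Euclidean case. We also leave open whether constant degree is compatible with the optimal trade-off when $d\le2$.

### 1.2 Organization

Section 2 is an overview. Section 3 constructs the trees and proves Theorem 1.3. Section 4 proves the inequality that controls weight. Sections 5, 6 and 7 prove Theorems 1.2, 1.4 and 1.5.

## 2 Light Spanning Tree Cover: An Overview

**Highways and roots.** Following [CCL+25], we build a tree recursively on nested clusters. Each cluster inherits one path, its *highway*, which it must keep. New paths stop as soon as they enter a subcluster that already has a highway.

In [CCL+25], a tree serves one pair of small subclusters in each cluster. We serve many pairs by growing an approximate shortest-path tree from a root. The highway may obstruct this. However, an obstructed pair has a near-shortest path through the highway, so it can be served by placing the root on the highway. Either way, each tree finishes off one of $O(\varepsilon^{-d})$ net points.

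**Excess.** The *excess* of a set of points is the weight of its MST minus its diameter. We show that excess, summed over all locations and scales, is controlled by the weight of the global MST. The proof uses a potential that decreases with the scale, in the spirit of [CW16, BLW19, LS23], together with moats as in [GW95]. The statement is a discrete relative of the metric traveling salesman inequality of David and Schul [DS19].

**Distributing the weight.** All trees share a base spanner of lightness $1+\eta$ and constant stretch. In a region of large excess, a tree buys extra paths, and the excess pays for them. A region of small excess looks like a line, so one path serves it, and we reuse this path across scales. Finally, we spread the purchases evenly over the trees.

## 3 Spanning Tree Cover Algorithm

Let $G=(V,E,w)$ be finite and connected, with positive weights. Write $|uv|$ for distance in $G$, $B(v,r)$ for a closed ball, and $M$ for the MST weight. Distances and balls in a subgraph $H$ are written $d_H$ and $B_H$. Logarithms are in base $2$.

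An *$s$-net* of a set is a maximal subset with pairwise distances greater than $s$. An $s$-net with at least two points has at most $2M/s$ points. We use the dimension through the standard packing bound:

> A set with pairwise distances at least $s$, inside a ball of radius $R\ge s$, has at most $(\kappa R/s)^d$ points.

This holds with $\kappa=4$. Passing to a $2$-spanner at most doubles $\kappa$.

Fix a power of two $K$ and a $K$-spanner $H$ of $G$. Given $\beta\in(0,1/2)$ and an integer $k\ge1$, define:

- $\chi=\lceil(100\kappa K)^d\rceil$ and $\alpha=7(k+1)$;
- $\sigma$, the largest power of two that is at most $\beta/(176\chi)$, and $k'=(3\kappa K/\sigma)^d$;
- $\Delta$, the least power of two with $\Delta\ge64$ and
$$2\alpha\chi(\log\Delta+3)+2(2\alpha+6)(k'+1)\le\beta\Delta/2.\tag{1}$$

Then $\Delta\ge1/\sigma$ and $\log\Delta=O(d^2\log(\kappa K)+d\log(1/\beta)+\log k)$.

### 3.1 Clusters

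A *site* is a pair $(c,R)$, where $c\in V$ and the *radius* $R$ is a power of two. A finite set of sites is a *class* if any two of them either have radii differing by a factor of at least $\Delta$, or have the same radius $R$ and centers more than $20R$ apart.

Fix a class. The *cluster* $C$ of a site $(c,R)$ is grown from $C_R=\{c\}$ as follows. For $s=R,R/2,R/4,\dots$:

- Obtain $C_s^+$ from $C_s$ by adding $B_H(c',10s)$ for every site $(c',s)$ with $s<R$ and $d_H(c',C_s)\le10s$.
- Let $C_{s/2}=\{v:d_H(v,C_s^+)\le s\}$.

Put $C=\bigcup_sC_s$.

**Lemma 3.1.**

1. $B_H(c,R)\subseteq C$, and every vertex of $C$ is within $3R$ of $c$ in $H[C]$.
2. If $v\in C_s$, then $B_H(v,s)\subseteq C$. If also $s<R$, then $v$ is within $42s$ of $C_{2s}$ in $H[C]$.
3. Let $(c',s)$ be another site with $s\le R$, and let $C'$ be its cluster. Either $C'\cap C=\emptyset$, or $s<R$, $C'\subseteq C$ and $c'\in C_{s/2}$.

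*Proof.* Step $s$ extends the set along paths of length at most $s$, or at most $21s$ if $s<R$ is the radius of a site. These paths lie in $C$. This gives item 2. It also gives item 1, since $2R+20R/(\Delta-1)<3R$.

For item 3, equal radii give disjoint clusters by item 1. Let $s<R$. If $d_H(c',C_s)\le10s$, then $C'\subseteq B_H(c',3s)\subseteq C_s^+$. Otherwise $d_H(c',C_s^+)>10s$, because the other centers of radius $s$ are more than $20s$ from $c'$. All later growth totals less than $3s$. Hence $d_H(c',C)>7s$, and the clusters are disjoint. ∎

The *parts* of $C$ are the maximal clusters of smaller radius inside $C$, together with the remaining single vertices, which have radius $0$. They partition $C$.

Let $N_s^C$ be an $s$-net of $C_s$ with respect to $d_H$. By packing, $|N^C_{\sigma R}|\le k'$. Also by packing, we can color $N_s^C$ with $\chi$ colors so that points within distance $100s$ in $G$ get different colors.

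### 3.2 Building one tree

Before a tree is built, some clusters are declared *paid*. Only paid clusters will buy edges outside $H$. Let $\Gamma^-(C)$ be the union of $H[C]$ and the graphs $G[D]$, over all paid clusters $D\subseteq C$ of smaller radius. Let $\Gamma^+(C)=G[C]$ if $C$ is paid, and $\Gamma^+(C)=\Gamma^-(C)$ otherwise.

A *highway* for $C$ is a path $\pi$ that meets $C$ and is a shortest path in $\pi\cup\Gamma^+(C)$. It may leave $C$.

Initially, the highway *claims* every part it meets. To *attach* a path that ends in a claimed part, take its maximal prefix avoiding the claimed parts. If this prefix, the *stem*, is nonempty, add it and the next edge, the *link*, to the tree. The stem then claims every part it meets. The path that claims a part is the *owner* of that part.

> **Build$(C,\pi)$**
>
> 1. Choose a set $X$ of edges of $G[C]$, with $X=\emptyset$ unless $C$ is paid. Put $\Gamma=\Gamma^-(C)\cup X$. Attach at most $k$ shortest paths of $\Gamma$, called *seeds*. Choose a nonempty set $Z$ of vertices in claimed parts, and put $\varphi=d_\Gamma(\cdot,Z)$. All these choices may depend on $\pi$.
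> 2. For each $y\in N^C_{\sigma R}$, attach a shortest $\Gamma$-path from $y$ to $Z$.
> 3. Run *rounds* $s=\sigma R/2,\sigma R/4,\dots$ until all parts are claimed. In round $s$, take the points $y\in N_s^C$ in order of color, and attach a shortest $\Gamma^-(C)$-path from $y$ to $N^C_{2s}$.
> 4. For each part $D$ that is a cluster, call Build on $D$ and its owner.

Every part $D$ satisfies $\Gamma^+(D)\subseteq\Gamma^-(C)\subseteq\Gamma\subseteq\Gamma^+(C)$, so its owner is a highway for it. To start, add one unpaid site so large that its cluster is $V$, and use a single vertex as its highway.

**Lemma 3.2.** The output $T$ is a spanning tree of $G$. Every call Build$(C,\pi)$, with $C$ of radius $R$, has the following properties.

1. $T$ contains $\pi$. Each part of $C$ has diameter at most $\beta R$ in $T$ and in $H[C]$.
2. For every $v\in C$ there is a vertex $p$, on $\pi$ or on the stem of a seed, and a $v$–$p$ path in $T\cap\Gamma$ whose length $\ell$ satisfies $\ell+\varphi(p)\le\varphi(v)+\beta R$.

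Moreover,
$$w(T)\le w(H)+\sum_{C\text{ paid}}\big(6R+w(X)\big),\tag{2}$$
and each vertex is incident to at most two edges of $T$ outside $H$ and the sets $X$.

*Proof.* We show by induction that the call, with its descendants, adds a forest $F(C)\subseteq\Gamma^+(C)$ on $C$ such that:

- each component contains exactly one vertex of $\pi$;
- every vertex is within $\alpha R$ of $\pi$ in $F(C)$.

By induction, a stem together with the forests of its parts is a tree. Its link joins this tree to a part claimed earlier. This gives the first property, and shows that $T$ is a spanning tree.

Consider a part of radius $R'\le R/\Delta$. Its owner joins any two of its own vertices in the part by a subpath of length at most $6R'$, because the owner is a highway. So the part has diameter at most $h:=(2\alpha+6)R/\Delta$ in $T$. By (1), item 1 follows.

*Paths of step 3.* By Lemma 3.1(2), a path of round $s$ has length at most $44s$. A part with site $(c',R')$ is claimed by the end of round $R'/2$, since $N^C_{R'/2}$ has a point within $R'/2$ of $c'$. Hence a part claimed in round $s$ has radius at most $2s$.

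Suppose the link of a round-$s$ path ends in a part claimed by another round-$s$ path. Their starting points are within $44s+12s+44s=100s$ of each other. So the second path has a smaller color.

Start at $v$, and repeat the following move while the current part was claimed in step 3: walk to the owner in the forest of the part, follow the owner, and cross its link. We make at most $\chi$ moves per round. So the walk lies in $T\cap\Gamma$ and has length at most
$$\lambda:=\chi\sum_{s\le\sigma R/2}\big(44s+\alpha\min\{2s,R/\Delta\}\big)\le\chi\Big(44\sigma R+\alpha(\log\Delta+3)\frac R\Delta\Big).$$

*Paths of step 2.* Continue in the same way while the current part was claimed in step 2. This takes at most $k'$ moves. Then walk to the owner of the current part, arriving at a vertex $p$ on $\pi$ or on the stem of a seed.

Track the distance walked plus the current value of $\varphi$. This quantity grows by at most $2\lambda$ during the step-3 moves. Afterwards it grows by at most $2h$ inside each part, and it is constant along the stems and links of step 2. By (1), the total growth is at most $2\lambda+2h(k'+1)\le\beta R$. This proves item 2.

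Finally, $\Gamma$ has diameter at most $6R$. So $v$ reaches $p$ within $7R$. From $p$, we reach $\pi$ through at most $k$ seeds, at cost at most $6R+h\le7R$ each. This completes the induction.

*Weight and degree.* Take an edge of $T$ outside $H$ and the sets $X$. It was added by some call, and it lies in $G[D]$ for a paid cluster $D$ inside a single part of that call. So it belongs to a stem rather than a link, and this stem is the highway of $D$. The edges of that highway inside $D$ have total length at most six times the radius of $D$. This gives (2).

Stems from all calls are vertex-disjoint, which gives the degree bound. ∎

Except in Section 6, we carry out step 1 by choosing a *root* $z\in C$. The only seed is a shortest $\Gamma$-path from $z$ to $\pi\cap C$, and $Z=\{z\}$. A cluster with no task takes $X=\emptyset$ and an arbitrary root.

We have $d_T(z,p)\le\varphi(p)$ if $p$ is on the stem of the seed. The same holds if $z$ and $p$ both lie on $\pi$, since $\pi$ is a highway. So for every $v\in C$,
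$$d_T(z,v)\le\varphi(v)+\beta R,\quad\text{or}\quad z\notin\pi\text{ and }|zp|+|pv|\le\varphi(v)+\beta R\text{ for some }p\in\pi.\tag{3}$$

### 3.3 Constructing the spanning tree cover

Assume that $\varepsilon\le10^{-3}/K$ is a power of two. For each power of two $s$, fix an $s$-net $N_s$ of $V$, with $N_{2s}\subseteq N_s$.

A *region* of scale $r$ is a pair $b=(c,r)$ with $c\in N_r$. Put
$$Y_b=N_{\varepsilon r}\cap B(c,40r),\qquad m_b=|Y_b|\le m^*:=(40\kappa/\varepsilon)^d,\qquad\delta=K\varepsilon r.$$
A *demand* of $b$ is an ordered pair $(x,y)\in Y_b^2$ with $|cx|\le2r$ and $r/2\le|xy|\le3r$. We ignore regions without demands.

A tree $T$ *serves* $(x,y)$ if $d_T(u,v)\le|xy|+200\delta$ for all $u\in B(x,\varepsilon r)$ and $v\in B(y,\varepsilon r)$. Every pair with $r\le|uv|<2r$ arises in this way from a demand of scale $r$. So serving all demands gives stretch $1+202K\varepsilon$, and we rescale $\varepsilon$ at the end.

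Give $b$ the site $(c,R)$ with $R=128Kr$. Its cluster contains $B(c,128r)$. Set $\beta=\varepsilon/(128K)$ and $k=\lceil m^*\rceil$, so that $\beta R=\varepsilon r$. By packing, the regions split into
$$O\big((2560\kappa K)^d\log\Delta\big)\tag{4}$$
classes. Each tree is built for one class and works on all of its regions at once.

A vertex $p$ is *$a$-close* to $(x,y)$ if $|xp|+|py|\le|xy|+a\delta$. For $a\le100$, this forces $p\in B(c,6r)$. The root $z$ is *accurate* for $(x,y)$ if $\varphi(x)\le|zx|+30\delta$ and $\varphi(y)\le|zy|+30\delta$.

**Lemma 3.3.** A root $z$ that is accurate for a demand makes $T$ serve it in each of the following cases:

1. $z\in\pi$, and $z$ is $100$-close to the demand;
2. $z$ is $2$-close to the demand, and no vertex of $\pi$ is $40$-close to it.

*Proof.* Let $u\in B(x,\varepsilon r)$. Then $\varphi(u)\le|zx|+31\delta$. The second alternative in (3) is impossible in case 1. In case 2, it would give $p\in\pi$ with $|zp|+|px|\le|zx|+33\delta$, and $p$ would be $35$-close.

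Thus $d_T(z,u)\le|zx|+32\delta$. The same argument applies at $y$. Adding the two bounds proves the lemma. ∎

**Lemma 3.4.** Let $1\le q\le\infty$, and let the trees be built one after another. Suppose that in each tree, any root in $B(c,6r)$ can be made accurate for any $q$ demands of $b$ to which it is $100$-close. Then $2m_b+\lfloor m_b^2/q\rfloor$ trees serve all demands of $b$, whatever their highways are.

*Proof.* Let $\pi$ be the highway of the current tree. We choose a root and a nonempty batch of unserved demands.

- Suppose some $z\in\pi$ is $40$-close to an unserved demand. Take $z$ as the root, and let $\hat z\in Y_b$ be within $\varepsilon r$ of $z$. The batch consists of the unserved demands to which $\hat z$ is $42$-close. The root is $44$-close to all of them.
- Otherwise, choose an unserved demand $(x,y)$ and put $z=\hat z=x$. The batch consists of the unserved demands with first point $x$.

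By Lemma 3.3, the tree can serve the whole batch or $q$ of its members. The latter happens at most $m_b^2/q$ times. In each of the two cases, a given $\hat z$ has its whole batch served at most once. ∎

*Proof of Theorem 1.3.* Take $H=G$, $K=1$, and no paid clusters. Every root in $B(c,6r)$ is accurate for every demand, because the relevant shortest paths lie in the cluster. So $2m^*$ trees per class suffice. By (4), the total is $2^{O(d)}\varepsilon^{-d}\log(1/\varepsilon)$. ∎

## 4 The Excess Inequality

For $Y\subseteq V$, define
$$\operatorname{ex}(Y)=\operatorname{mst}(Y)-\operatorname{diam}(Y)\ge0,$$
where $\operatorname{mst}(Y)$ is the MST weight of the metric restricted to $Y$. This section makes no assumption on the dimension.

**Lemma 4.1.** There is a nonincreasing function $\Phi:(0,\infty)\to[0,2M]$ with the following property. If $0<s\le\rho$, and the sets $Y_j\subseteq V$ have diameter at most $\rho$ and are pairwise more than $2\rho$ apart, then
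$$\sum_j\big(\operatorname{ex}(Y_j)-10s|Y_j|\big)\le2\big(\Phi(s)-\Phi(4\rho)\big).$$

*Proof.* Add a pendant edge of length $M$ leading to a new vertex $v^*$. View all edges as continuous segments.

An *$s$-skeleton* is a finite family of nonempty subsets of this space such that:

- each set has diameter at most $s$;
- the intersection graph of the family is connected;
- each vertex, including $v^*$, is within $s$ of a point of one of the sets.

Its *cost* is the sum of the diameters. Let $\Phi(s)$ be the infimum of the costs. Then $\Phi$ is nonincreasing. Cutting the MST into short segments shows that $\Phi\le2M$.

Discard every $Y_j$ whose term is not positive. The remaining sets satisfy $s<\operatorname{diam}(Y_j)/10\le M/10$. Fix an $s$-skeleton $\mathcal U$. We will turn it into a $4\rho$-skeleton in two ways.

*Moats.* Consider one set $Y=Y_j$, and put $n=|Y|$ and $\tau=\operatorname{diam}(Y)/2$. For $0\le t\le\tau$, join the points of $Y$ at distance at most $2t$. For each resulting component $S$, call $(S,t)$ a *moat*. Its *inside* is the closed $t$-neighborhood of $S$.

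Measure sets of moats by integrating over $t$. By Kruskal's algorithm, the total measure is $\tau+\operatorname{mst}(Y)/2$. Keep only the moats with $t\ge s$ and $\operatorname{dist}(S,Y\setminus S)>2t+2s$. Fewer than $2n$ different components occur, so the kept moats have measure
$$\mu\ge\tau+\operatorname{mst}(Y)/2-3ns.$$

A set $U\in\mathcal U$ *crosses* a moat if it has a point inside and a point outside. Every kept moat is crossed. Indeed, the skeleton is connected, has a point inside the moat, and has a point near $v^*$.

If $U$ crosses a kept moat $(S,t)$, then $U$ lies within $t+s$ of $S$ and farther than $t+s$ from $Y\setminus S$. So $U$ and $t$ determine $S$. Also, $t$ lies between the infimum and supremum of $\operatorname{dist}(\cdot,Y)$ on $U$. Hence the kept moats crossed by $U$ have measure at most $\operatorname{diam}U$.

Let $\mu_1$ be the measure of the kept moats crossed by exactly one set. Call these moats *thin*. No set of $\mathcal U$ meets the $\tau$-neighborhoods of two different $Y_j$, so savings for different $j$ will add up.

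*Merging.* For each $j$, replace the sets meeting the $\tau$-neighborhood of $Y$ by their union. Their diameters sum to at least $2\mu-\mu_1$. Their union has diameter at most $\operatorname{diam}(Y)+2\tau+2s\le4\rho$. We obtain a $4\rho$-skeleton, and the saving at $Y$ is at least
$$\operatorname{ex}(Y)-\mu_1-8ns.$$

*Pruning.* Alternatively, delete every set that lies entirely inside a thin moat. The set near $v^*$ survives.

The survivors remain connected. Suppose a simple path between two survivors, in the intersection graph, contained a set inside a thin moat. Then the path would use the unique set crossing that moat twice, which is impossible.

If any set near $Y$ is deleted, connectivity gives a survivor meeting the $\tau$-neighborhood of $Y$. So each vertex remains within $2\rho+s$ of a surviving point, and we again have a $4\rho$-skeleton.

If $(S,t)$ and $(S,t')$ are thin and $t'\ge t+s$, then the set crossing $(S,t)$ is deleted. So for each $S$, the thin moats crossed by survivors have measure at most $s$. The saving at $Y$ is therefore at least $\mu_1-2ns$.

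Adding the two savings gives
$$2\big(\operatorname{cost}(\mathcal U)-\Phi(4\rho)\big)\ge\sum_j\big(\operatorname{ex}(Y_j)-10s|Y_j|\big).$$
Take the infimum over $\mathcal U$. ∎

**Corollary 4.2.** For each power of two $\rho$, let $\mathcal Y_\rho$ be a family of vertex sets of diameter at most $\rho$, with repetitions allowed. Suppose each set is within $2\rho$ of fewer than $\nu$ others in its family. Then, for every power of two $A\ge2$,
$$\sum_\rho\sum_{Y\in\mathcal Y_\rho}\max\Big\{0,\ \operatorname{ex}(Y)-\frac{10|Y|\rho}A\Big\}\le4\nu(\log A+2)M.$$

*Proof.* Split each family into $\nu$ subfamilies whose members are more than $2\rho$ apart. Apply Lemma 4.1 with $s=\rho/A$ to the sets with positive terms. Then sum over $\rho$, using $\sum_\rho(\Phi(\rho/A)-\Phi(4\rho))\le2(\log A+2)M$. ∎

## 5 Light Tree Cover

We now prove Theorem 1.2. From here on, constants may depend on $d>1$ and $\eta$.

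### 5.1 Preprocessing

Replace $G$ by its greedy $(1+\varepsilon)$-spanner [ADD+93]. This preserves $M$ and at most doubles $\kappa$. Considering the last edge added to any cycle shows that
$$d_{G-e}(x,y)>(1+\varepsilon)w(e)\quad\text{for every edge }e=xy.\tag{5}$$

We use the following theorem of Filtser and Neiman [FN22]: *every finite metric of doubling dimension at most $D$, where $D\ge2$, has an $O(D)$-spanner of lightness $D^{O(1)}$.* We combine it with the reweighting idea of [BFN16].

**Lemma 5.1.** $G$ has a $K$-spanner $H_0$ of weight at most $(1+\eta)M$, where $K$ depends only on $d$ and $\eta$.

*Proof.* Multiply the weights of the MST edges by a small $\theta>0$. Distances shrink by a factor of at most $1/\theta$. By packing, the new metric has doubling dimension at most $D=d\log(2\kappa/\theta)$.

Take the spanner of [FN22] for the new metric. Replace its edges by shortest paths of the reweighted graph, and add the MST. In the original weights, the stretch is $O(D/\theta)$, and the non-MST edges weigh at most $D^{O(1)}\theta M$. This is at most $\eta M$ for small enough $\theta$. ∎

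Put $\Lambda=(L-1-\eta)M$, so that $\Lambda\ge M$ and $\Lambda\ge LM/3$. Every tree will weigh at most $w(H_0)+\Lambda\le LM$. It remains to bound the number of trees by
$$O\big(\varepsilon^{-d}\log(1/\varepsilon)+\varepsilon^{-d-1}M/\Lambda\big).\tag{6}$$

**Distant pairs.** Pairs with $|uv|>\Lambda/(4000K)$ exist only if $\Lambda=O(M)$. In that case, take an $\varepsilon M$-net of $V$, which has $O(1/\varepsilon)$ points. For each pair of net points, take a shortest path $P$ between them. Extend it to a spanning tree by a shortest-path forest of $H_0$ rooted at the vertices of $P$.

Each such tree weighs at most $w(H_0)+M$. For $u$ and $v$ within $\varepsilon M$ of the two ends of $P$, it has a path of length at most $|uv|+4K\varepsilon M$. So $O(\varepsilon^{-2})$ trees, which is within (6), give stretch $1+O(\varepsilon)$ to all distant pairs.

From now on, we consider only regions with $r\le\Lambda/(4000K)$. These satisfy $6R\le\Lambda/4$.

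**Ordering a region.** Write $\operatorname{ex}_b=\operatorname{ex}(Y_b)$. Walk along the MST of $Y_b$ between two points realizing its diameter, traversing the side branches twice. Shortcutting this walk gives an ordering $y_1,\dots,y_{m_b}$ with
$$\sum_i|y_iy_{i+1}|\le|y_1y_{m_b}|+2\operatorname{ex}_b.$$
Put $t(y_j)=\sum_{i<j}|y_iy_{i+1}|$. By the triangle inequality,
$$|yy'|\le|t(y)-t(y')|\le|yy'|+2\operatorname{ex}_b\qquad(y,y'\in Y_b).\tag{7}$$

Let $Q_b$ be the union of shortest paths between consecutive points. Its weight is at most $80r+2\operatorname{ex}_b$. Call $b$ *flat* if $\operatorname{ex}_b\le\varepsilon r$.

### 5.2 Regions that are not flat

All regions and sums in this subsection are over non-flat regions. Define the *price* $p_b=\min\{rm_b,\ \operatorname{ex}_b/\varepsilon\}$, and note that $p_b\ge r$. The next lemma uses the breakpoint method for shallow-light trees [KRY95].

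**Lemma 5.2.** For each $y_i\in Y_b$ there is an edge set $X$ inside $B(c,80r)$, of weight at most $402p_b$, such that $d_X(y_i,y)\le|y_iy|+\varepsilon r$ for all $y\in Y_b$.

*Proof.* Shortest paths from $y_i$ to all of $Y_b$ weigh at most $80rm_b$. This handles the first term of the minimum.

For the second, let $g(j)=|t(y_j)-t(y_i)|-|y_iy_j|$. This function lies in $[0,2\operatorname{ex}_b]$ and does not decrease as $j$ moves away from $i$. Start with $Q_b$. On each side of $i$, and for each integer $a\ge1$, add a shortest path from $y_i$ to the first $y_j$ with $g(j)\ge a\varepsilon r$, if there is one.

To reach any $y_j$, use the path added for $a=\lfloor g(j)/(\varepsilon r)\rfloor$, and continue along $Q_b$. If $a=0$, use $Q_b$ alone. The error is at most $\varepsilon r$. The total weight is at most $80r+2\operatorname{ex}_b+320\operatorname{ex}_b/\varepsilon\le402\operatorname{ex}_b/\varepsilon$. ∎

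**Lemma 5.3.** We have $\sum_b\operatorname{ex}_b=O(\log(1/\varepsilon))M$ and $\sum_bm_bp_b=O(\varepsilon^{-d-1})M$.

*Proof.* For the first bound, apply Corollary 4.2 to the sets $Y_b$, with $\rho=128r$ and $A$ the least power of two above $2560m^*/\varepsilon$. Packing gives $\nu=O(1)$. Each subtracted term is at most $\varepsilon r/2\le\operatorname{ex}_b/2$.

For the second bound, group the regions by $\theta=2^{-i}$, $i\ge0$, where $\theta m^*/2<m_b\le\theta m^*$. Let $A$ be the least power of two with $A^{d-1}\ge2^{d+3}/\theta$. Then $\log A=O(i+1)$. We show that the group contributes $O(\theta m^*\varepsilon^{-1}\log A)M$. Summing over $i$ then proves the lemma.

If $A\ge1/\varepsilon$, this follows from $p_b\le\operatorname{ex}_b/\varepsilon$ and the first bound.

Otherwise, put $\rho=A\varepsilon r<r$. Partition $Y_b$ into cells of diameter at most $\rho$, using a $\rho/2$-net of $Y_b$. The number of cells is at most $2^dm^*A^{-d}\le m_b/(4A)$. Each cell $Y'$ satisfies $\operatorname{ex}(Y')\ge\varepsilon r(|Y'|-2A)$. Hence
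$$\sum_{Y'}\Big(\operatorname{ex}(Y')-\frac{10|Y'|\rho}{64A}\Big)\ge\frac{\varepsilon rm_b}3.$$
Apply Corollary 4.2 to the cells of all regions in the group, with $64A$ in place of $A$. Again $\nu=O(1)$ by packing. We get $\sum\varepsilon rm_b=O(\log A)M$ over the group. Now use $m_bp_b\le\theta m^*\cdot rm_b$. ∎

Take $H=H_0$. Each region $b$ will be paid in $n_b$ trees and will contribute at most $c_b\le\Lambda/2$ to (2) in each of them. There are two cases.

- **If $402p_b\le\Lambda/4$,** let $X$ be the set from Lemma 5.2 for a net point within $\varepsilon r$ of the root. Then $\varphi(y)\le|zy|+3\delta$ on $Y_b$, so the root is accurate for all demands. By Lemma 3.4, take $n_b=2m_b$ and $c_b=6R+402p_b=O(p_b)$.
- **Otherwise,** put $q=\lfloor\Lambda/(16r)\rfloor$. Let $X$ consist of shortest paths from the root to the ends of the at most $q$ demands being served. Each demand costs at most $4r$. Take $n_b=2m_b+\lfloor m_b^2/q\rfloor$ and $c_b=\Lambda/2$. Since $\Lambda=O(p_b)$, we have $n_bc_b=O(m_bp_b+rm_b^2)$.

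To bound the last term, use $(m_b-1)\varepsilon r\le\operatorname{mst}(Y_b)\le80r+\operatorname{ex}_b$. It gives
$$rm_b=O(p_b)\ \text{ if }\operatorname{ex}_b\ge r,\qquad m_b=O(1/\varepsilon)\ \text{ if }\operatorname{ex}_b<r.\tag{8}$$
A region in the second case with $\operatorname{ex}_b<r$ has $2M\ge r>\varepsilon p_b=\Omega(\varepsilon M)$. This leaves $O(\log(1/\varepsilon))$ scales, each with $O(M/r)$ regions. Their terms $rm_b^2$ therefore sum to $O(\varepsilon^{-2}\log(1/\varepsilon))M$. By Lemma 5.3 and $d>1$,
$$\sum_bn_bc_b=O(\varepsilon^{-d-1})M.\tag{9}$$

**Balancing.** Let $W_j=\sum n_bc_b$, summed over the $j$th class. Give this class $\lceil\max_bn_b+2W_j/\Lambda\rceil$ trees. Before building any tree, assign each region in turn to the $n_b$ least loaded trees, and increase their loads by $c_b$.

At most $2W_j/\Lambda$ trees ever have load above $\Lambda/2$. So each region goes to trees of load at most $\Lambda/2$, and all final loads are at most $\Lambda$. By (2), every tree weighs at most $w(H_0)+\Lambda$.

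In both cases above, $n_b=O(m^*+W_j/\Lambda)$. There are $O(\log(1/\varepsilon))$ classes. By (9), the total number of trees is within (6).

### 5.3 Flat regions

For a flat region, extend $t$ to $B(c,39r)$ by giving each vertex the value of a nearest point of $Y_b$. Then
$$\big||t(u)-t(v)|-|uv|\big|\le4\varepsilon r.\tag{10}$$

Call a pair $(c,\lambda)$ with $c\in N_\lambda$ *marked* if $B(c,\lambda)$ contains an end of an edge of length in $[\lambda,2\lambda)$.

**Lemma 5.4.** The sum of $\lambda$ over all marked pairs is $O(\varepsilon^{-1}\log(1/\varepsilon))M$.

*Proof.* For a marked pair, take such an edge $xy$, of length $\ell$, and a shortest $x$–$y$ path in $H_0$.

If this path has an edge of length at least $\ell/3$, charge $\lambda$ to that edge. By packing, each edge of $H_0$ receives $O(1)$ times its own weight. These charges total $O(M)$.

Otherwise, the quantity $|xu|-|uy|$ moves from $-\ell$ to $\ell$ along the path, in steps smaller than $2\ell/3$. So some vertex $u$ satisfies $\big||xu|-|uy|\big|\le\ell/3$.

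- If $\max\{|xu|,|uy|\}\ge\ell$, then $\operatorname{ex}(\{x,u,y\})\ge2\ell/3$.
- If not, shortest paths from $u$ to $x$ and to $y$ avoid the edge $xy$. Then (5) gives $\operatorname{ex}(\{x,u,y\})>\varepsilon\ell$.

Apply Corollary 4.2 to these triples, with $\rho=2K\lambda$ and $A=128K/\varepsilon$. It gives $\sum\varepsilon\lambda=O(\log(1/\varepsilon))M$. ∎

**Lemma 5.5.** There is a family of subgraphs, called *pieces*, each of weight at most $\Lambda$ and of total weight $O(\varepsilon^{-2}\log(1/\varepsilon))M$, with the following property. Every flat region is assigned a piece $F$ such that
$$d_{H_0\cup F}(u,v)\le|uv|+30\delta\quad\text{for all }u,v\in B(c,6r).$$

*Proof.* Process the flat regions by nonincreasing scale. If no path chosen so far meets $B(c,12r)$, choose a shortest path between the ends of one demand. This *primary path* has scale $r$, has length in $[r/2,3r]$, and lies in $B(c,5r)$. It is therefore more than $7r$ from all earlier primary paths.

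Charge each primary edge of length in $[\lambda,2\lambda)$ to a marked pair $(c',\lambda)$ witnessed by that edge. Two paths charging the same pair would be within $2\lambda\le6r$ of each other, where $r$ is the smaller of their scales. So only one path charges each pair. Being a shortest path, it charges at most $6\lambda$. By Lemma 5.4, the primary paths have total weight
$$W=O(\varepsilon^{-1}\log(1/\varepsilon))M.$$

Every flat region $(c,r)$ has a primary path $P$, of scale at least $r$, with a vertex $p\in B(c,12r)$.

*Case 1: $B(c,40r)$ contains an end of $P$, or an end of an edge of $P$ longer than $\varepsilon r$.* Assign the piece $Q_b$, which has weight at most $81r$. By (7), it has the required property.

Charge $r$ to that end or edge. Each is charged by $O(1)$ regions per scale. An end of $P$ is charged only at scales $r\le2w(P)$, and an edge $e$ only at scales $r<w(e)/\varepsilon$. So these pieces weigh $O(W/\varepsilon)$ in total.

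*Case 2: otherwise.* Assign the piece $P$. Follow $P$ from $p$ in both directions to the first vertices $p_1,p_2$ at distance at least $20r$ from $p$. This subpath lies in $B(c,33r)$, and $|p_1p_2|\ge40r$.

By (10), the values $t(p_1)$ and $t(p_2)$ lie on opposite sides of $t(p)$, each at distance at least $19r$ from it. Consecutive values of $t$ along the subpath differ by at most $5\varepsilon r$. Every $u\in B(c,6r)$ has $|t(u)-t(p)|<19r$, so (10) places $u$ within $7\varepsilon r$ of a vertex of $P$. Entering and leaving $P$ through $H_0$ gives a path of length at most $|uv|+28\delta$. ∎

**Lemma 5.6.** Let $H$ contain $H_0$ and the piece of a flat region $b$. Then $O(\log(1/\varepsilon))$ trees serve all demands of $b$, without paid clusters.

*Proof.* The paths from Lemma 5.5 have length at most $13r$, so they stay in the cluster. Hence every root in $B(c,6r)$ is accurate for all demands.

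Let $\pi$ be the current highway. Cover the range of $t$ by $162$ intervals of length $r/2$. In each interval, take as *candidates* the leftmost and rightmost points of $Y_b$, and the leftmost and rightmost vertices of $\pi\cap B(c,39r)$. If an interval of length at least $r/2$ contains the $t$-value of a point from one of these two sets, then it contains that of a candidate from the same set.

For a demand $(x,y)$, let $I$ be the interval between $t(x)$ and $t(y)$. Its length is at least $r/2$. Let $I^+$ extend $I$ by $24\delta$ at both ends. By (7) and (10):

- every $40$-close vertex has its $t$-value in $I^+$;
- every vertex of $B(c,39r)$ with $t$-value in $I^+$ is $100$-close;
- every point of $Y_b$ with $t$-value in $I$ is $2$-close.

If $I^+$ contains the value of a vertex of $\pi\cap B(c,39r)$, then a candidate on $\pi$ satisfies Lemma 3.3(1). Otherwise, a candidate from $Y_b$ satisfies Lemma 3.3(2).

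There are at most $648$ candidates. So some choice of root serves at least a $1/648$ fraction of the unserved demands. After $O(\log m_b)$ trees, none remain. ∎

*Proof of Theorem 1.2.* Pack the pieces into $O(1+\varepsilon^{-2}\log(1/\varepsilon)M/\Lambda)$ groups, each of weight at most $\Lambda$. For each group, let $H$ be the union of $H_0$ and the group. Apply Lemma 5.6 in every class, to the regions whose pieces lie in the group.

This uses $O(\log^2(1/\varepsilon))$ trees per group, all contained in $H$. Since $d>1$, their total number is within (6). Together with Sections 5.1 and 5.2, all pairs have stretch $1+O(\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎

## 6 Bounded Degree in Doubling Metrics

We prove Theorem 1.4. A metric of doubling dimension $d$ has a $(1+\gamma)$-spanner of maximum degree $\gamma^{-O(d)}$ for every $\gamma\in(0,1/2]$ [CGMZ16]. The MST of this spanner weighs at most $(1+\gamma)M$.

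The proof of Theorem 1.2 uses only the packing bound, so it applies to this spanner with the same exponent $d$. Taking $\gamma=\min\{\varepsilon,\eta\}/10$ and adjusting $\eta$ gives the first statement.

Now let $d>2$. Replace the metric by that of its greedy $(1+\varepsilon)$-spanner $G'$, and let $G$ be the complete graph on this metric. Marked pairs and primary paths are still defined in $G'$. All other shortest paths of $G$ used in Section 5 may now be single edges.

Obtain $H_0$ by applying Lemma 5.1, with $\eta/3$, to a bounded-degree $(1+\eta/3)$-spanner of $G$. Then $H_0$ has weight at most $(1+\eta)M$ and degree $O(1)$. The proof of Lemma 5.4 is unaffected. The trees for distant pairs add just one edge to $H_0$.

**Proxies.** Fix a class, a region $b$ in it, and $y\in Y_b$. If $y$ belongs to $Y_{b'}$ for no smaller region $b'$ of the class, let $y$ be its own *proxy* for $b$. Otherwise, take the largest such region $b'$, of scale $r'$, and let the proxy be any other point of $Y_{b'}$. The proxy is within $80r/\Delta$ of $y$. By (1), this is at most $\varepsilon r/(2m^*)$.

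Each vertex $v$ is a proxy at most twice in a class. It is its own proxy at most once. Suppose it is the proxy of $y$ through $b'$. Since $80r'<\varepsilon\Delta r'$, the point $y$ is the only point of $Y_{b'}$ in $N_{\varepsilon\Delta r'}$. So $b'$ is the largest region of the class with $v\in Y_{b'}$. Thus $v$ determines $b'$, then $y$, and then $b$.

**Flat regions.** Replace each piece $Q_b$ by the path through the corresponding proxies. This changes the length of each subpath by at most $\varepsilon r$, so Lemma 5.5 still holds.

When treating one class, omit from $H$ the pieces $Q_b$ of other classes. Primary paths are vertex-disjoint, and each vertex is a proxy at most twice. So the degree of $H$ exceeds that of $H_0$ by at most $6$.

**Other regions.** We replace roots by matchings, which are also used in [LLS+25]. A *batch* is a set of demands of $b$ whose ends are pairwise more than $100\delta$ apart.

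**Lemma 6.1.** One tree in which $b$ is paid can serve any batch. The set $X$ can be taken to be a path on the proxies of the ends, of weight at most $22r$ per demand.

*Proof.* Let $S$ be the set of these proxies. Let $X$ be a path through $S$ in which the two ends of each demand are consecutive. Its edges have length at most $11r$.

Call $x\in S$ *near* if $d_\Gamma(x,\pi\cap C)\le5\delta$. Let $S_0$ be the set of near points. If there are none, let $S_0$ consist of one point of $S$ closest to $\pi\cap C$ in $\Gamma$. For $x\in S_0$, let $P_x$ be a shortest $\Gamma$-path from $x$ to $\pi\cap C$.

No vertex $p$ of $P_x$ is within $\Gamma$-distance $5\delta$ of another point $x'\in S$. Otherwise $d_\Gamma(x,p)\le5\delta$, either because $x$ is near or because it is closest. This would give $|xx'|\le10\delta$.

Attach the paths $P_x$ as seeds. Between each two consecutive points of $S_0$ on $X$, omit one edge, choosing a non-demand edge whenever there is one. Attach the remaining edges of $X$ as seeds, one at a time and working outward from $S_0$, with each edge directed toward $S_0$. Parts have diameter at most $\varepsilon r$, so each of these edges starts in an unclaimed part and enters $T$. Set $Z=S$.

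The tree joins each near point to $\pi\cap C$ by a path of length at most $6\delta$. Since $C$ is paid and $G$ is complete, $\pi$ preserves the distances between its vertices in $C$. A demand edge $xy$ is omitted only if both ends are near. So in all cases $d_T(x,y)\le|xy|+24\delta$.

Let $u$ be within $\varepsilon r$ of the demand end whose proxy is $x$. Then $d_\Gamma(u,x)\le2\delta$. Lemma 3.2(2) gives a vertex $p$, on $\pi$ or on the stem of a seed, with $d_T(u,p)\le3\delta$ and $d_\Gamma(x,p)\le5\delta$. There are three possibilities:

- $p=x$;
- $p$ is on the stem of $P_x$, so $d_T(p,x)\le5\delta$;
- $p\in\pi$, so $x$ is near and $d_T(p,x)\le11\delta+6\delta$.

Thus $d_T(u,x)\le20\delta$, and the demand is served. ∎

By packing, each demand has an end within $100\delta$ of the ends of only $O(m_b)$ other demands. Put $q=\min\{m_b,\lfloor\Lambda/(88r)\rfloor\}$. Greedy coloring splits the demands into $n_b=O(m_b^2/q)$ batches of size at most $q$. Each costs at most $c_b=6R+22qr\le\Lambda/2$, so $n_bc_b=O(rm_b^2)$.

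By (8) and Lemma 5.3, summing over non-flat regions gives
$$\sum_brm_b^2=O\Big(\sum_bm_bp_b+\varepsilon^{-3}\sum_b\operatorname{ex}_b\Big)=O\big(\varepsilon^{-d-1}+\varepsilon^{-3}\log(1/\varepsilon)\big)M.$$
For $d>2$, this is (9). Also $n_b=O(m^*+W_j/\Lambda)$, since either $q=m_b$ or $c_b=\Omega(\Lambda)$. So the balancing argument applies unchanged.

The sets $X$ contribute at most $4$ to each degree. By Lemma 3.2, the other edges outside $H_0$ contribute at most $2$. This proves Theorem 1.4. ∎

## 7 Lower Bounds

We prove Theorem 1.5. Write $\varepsilon=2^{-\ell}$ and $a=2^d$.

Let $V=\{1,\dots,a\}^{2\ell}$. Put $|uv|=2^i$, where $i$ is the largest coordinate in which $u$ and $v$ differ. This is an ultrametric of doubling dimension $d$. For $r=2^i$ with $1\le i\le2\ell$, each ball of radius $r$ has $r^d$ points, and at least $|V|r^d/4$ unordered pairs are at distance $r$.

**Number of trees.** Give each pair at distance $r=2^i$ the mass $r^{-d}$, for $\ell<i\le2\ell$. The total mass is at least $\ell|V|/4$. We show that one tree gives stretch $1+\varepsilon$ to mass at most $|V|\varepsilon^d$.

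Root the tree. Suppose that its $u$–$v$ path has length at most $(1+\varepsilon)r$, where $r=|uv|=2^i$. By the ultrametric inequality, the path has an edge $f$ of weight in $[r,(1+\varepsilon)r]$. The rest of the path has length at most $\varepsilon r$.

Exactly one of $u$ and $v$, say $u$, lies below $f$. Charge the pair to $u$. Then $f$ is the first edge heavier than $\varepsilon r$ on the path from $u$ to the root, so it is determined by $u$ and $i$. The vertex $v$ is within $\varepsilon r$ of the upper end of $f$. Hence $u$ receives mass at most $(\varepsilon r)^dr^{-d}=\varepsilon^d$ at this scale.

Suppose $u$ is charged at two scales $i<j$, through edges $f_i$ and $f_j$. The edge $f_j$ is heavier than $f_i$ and than every edge before $f_i$. So $f_i$ comes before $f_j$ on the way to the root, and
$$2^i\le w(f_i)\le\varepsilon2^j.$$
This gives $j-i\ge\ell$, which is impossible in our range. So each vertex is charged at one scale at most, and the cover needs at least $\ell\varepsilon^{-d}/4$ trees.

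**Total weight.** This argument is from [LLS+25]. Consider a pair at distance $1/\varepsilon$. Any path between its points with two or more edges has length at least $1/\varepsilon+2$. So some tree contains the direct edge, and the trees weigh at least $|V|\varepsilon^{-d-1}/4$ in total. On the other hand, $a\ge3$ gives
$$M\le\sum_{i=1}^{2\ell}a^{2\ell-i+1}2^i\le6|V|.$$
This proves item 1.

**Lightness two.** Take a path $0,1,\dots,n$ with unit edges, where $n\ge1/\varepsilon$. Close it into a cycle with an edge of length $D=n/(1+2\varepsilon)$, and consider the resulting metric. Any ball is covered by three balls of half the radius, and $M=n$.

A path from $0$ to $n$ whose edges are all shorter than $D$ has length at least $n>(1+\varepsilon)D$. So some tree of the cover has an edge of weight at least $D$. Its other $n-1$ edges each weigh at least $1$. Its weight is therefore at least $D+n-1\ge(2-3\varepsilon)n$. This proves item 2. ∎

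## References

- [ADD+93] I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.*, 1993.
- [ADM+95] S. Arya, G. Das, D. Mount, J. Salowe, M. Smid. Euclidean spanners: short, thin, and lanky. STOC 1995.
- [BFN16] Y. Bartal, A. Filtser, O. Neiman. On notions of distortion and an almost minimum spanning tree with constant average distortion. arXiv:1609.08801.
- [BFN22] Y. Bartal, O. N. Fandina, O. Neiman. Covering metric spaces by few trees. *J. Comput. Syst. Sci.*, 2022.
- [BLW19] G. Borradaile, H. Le, C. Wulff-Nilsen. Greedy spanners are optimal in doubling metrics. SODA 2019.
- [CCL+24] H.-C. Chang, J. Conroy, H. Le, L. Milenković, S. Solomon, C. Than. Optimal Euclidean tree covers. arXiv:2403.17754.
- [CCL+25] H.-C. Chang, J. Conroy, H. Le, S. Solomon, C. Than. Light tree covers, routing, and path-reporting oracles via spanning tree covers in doubling graphs. STOC 2025; arXiv:2503.22669.
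- [CGMZ16] T.-H. H. Chan, A. Gupta, B. Maggs, S. Zhou. On hierarchical routing in doubling metrics. *ACM Trans. Algorithms*, 2016.
- [CW16] S. Chechik, C. Wulff-Nilsen. Near-optimal light spanners. SODA 2016.
- [DS19] G. C. David, R. Schul. A sharp necessary condition for rectifiable curves in metric spaces. arXiv:1902.04030.
- [FN22] A. Filtser, O. Neiman. Light spanners for high dimensional norms via stochastic decompositions. *Algorithmica*, 2022.
- [Got15] L.-A. Gottlieb. A light metric spanner. FOCS 2015.
- [GW95] M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 1995.
- [KRY95] S. Khuller, B. Raghavachari, N. Young. Balancing minimum spanning trees and shortest-path trees. *Algorithmica*, 1995.
- [LLS+25] A. La, H. Le, S. Solomon, C. Than, Vinayak, S. Yang, T. Zhang. Optimal bounds for spanners and tree covers in doubling metrics. arXiv:2508.11555.
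- [LS23] H. Le, S. Solomon. A unified framework for light spanners. STOC 2023.
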